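# A one-particle proof of the vanishing of Bochner-harmonic forms on configuration spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu$ be a probability measure on the space of locally finite configurations in a Riemannian manifold, and suppose that $\mu$ satisfies a generalized Mecke identity. Albeverio, Daletskii, Kondratiev and Lytvynov showed, under mild further conditions, that every $\mu$-square-integrable Bochner-harmonic form of positive degree is zero. We give a short proof which, in every degree, uses one scalar function of one tagged particle. It needs weaker hypotheses than the original proof. We also give a short derivation of their Weitzenböck identity, and show by an example that the accompanying statement about the domain of the Hodge–de Rham Laplacian needs a correction.

## 1 Introduction

Let $X$ be a connected Riemannian manifold with volume measure $m$, and let $\Gamma_X$ be the set of its locally finite subsets. The differential calculus on $\Gamma_X$ used here goes back to Albeverio, Kondratiev and Röckner [5, 6]. For Poisson measures, Laplacians on differential forms were constructed in [2], and the $L^2$-cohomology was studied in [3, 4]. A different geometry of Poisson space is developed in [12].

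The paper [1] extended the theory to interacting systems. Its measures satisfy
$$
\int\mu(d\gamma)\sum_{x\in\gamma}F(\gamma,x)=\int\mu(d\gamma)\int_X\sigma(\gamma,dx)\,F(\gamma\cup\{x\},x) \tag{1.1}
$$
for all measurable $F\ge0$, where $\sigma(\gamma,dx)=\rho(\gamma,x)\,m(dx)$. Poisson measures [10] and Gibbs measures [11] have this property. Our subject is the vanishing theorem [1, Theorem 3.9], which says that the Bochner Laplacian on $n$-forms, $n\ge1$, has trivial kernel. (We use the numbering of the arXiv version of [1].)

The proof in [1], the only one we know of, iterates (1.1) and constructs a unitary map onto spaces of symmetric forms over $X,X^2,\dots,X^n$. It then transports the energy, closes auxiliary forms on these spaces, and proves a Kato-type inequality for Sobolev forms on $X^k$.

None of these steps is needed. We tag one particle $x$ and take the squared norm of the part of the form that involves $T_xX$. Summed over $x$, these numbers give the squared norm of the form up to a factor between $1$ and $n$. For a harmonic form they do not depend on the position of $x$, and so they vanish if $\sigma(\gamma,X)=\infty$. The last step, that an integrable constant on a space of infinite measure is zero, is the same as in [1]. Disintegrating a gradient form by (1.1) is also a known device, see [9]. The new point is that a single tagged particle suffices in every degree.

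The paper is arranged as follows. Section 2 contains the definitions and the tagging lemma. In Section 3 we construct the Bochner Laplacian and prove the vanishing theorem. **The whole argument for that theorem consists of Lemma 2.1 and the proof of Theorem 3.2.** We then treat the Weitzenböck formula [1, Theorem 3.17], which we prove as an identity of bilinear forms and for the Friedrichs realization of the de Rham Laplacian. We do not prove the stronger domain assertion of [1, Theorem 3.14], because Section 4 gives a counterexample to it. No result of [1] is used in our proofs.

## 2 Differential forms over a configuration space

The manifold $X$ is smooth, connected and without boundary. We write $\gamma+x=\gamma\cup\{x\}$, $\gamma-x=\gamma\setminus\{x\}$, $\gamma_K=\gamma\cap K$ and $\langle\varphi,\gamma\rangle=\sum_{x\in\gamma}\varphi(x)$. Throughout, $\mu$ is a probability measure on $\Gamma_X$ which satisfies (1.1), and $|\gamma_K|$ has finite moments of all orders for each compact $K$. Put
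$$
\nu(d\gamma,dx)=\mu(d\gamma)\,\sigma(\gamma,dx).
$$

The tangent space at $\gamma$ is the Hilbert sum $T_\gamma=\bigoplus_{x\in\gamma}T_xX$. An $n$-form is a map $\gamma\mapsto W(\gamma)\in\wedge^nT_\gamma$. We normalize wedge products of orthonormal vectors to have length one. The measurable $\mu$-square-integrable $n$-forms make up the Hilbert space $L^2_\mu\Omega^n$, with product $(\cdot,\cdot)$ and norm $\|\cdot\|_\mu$. The Levi-Civita derivative in the position of a particle $x\in\gamma$ is denoted by $\nabla_x$, and $\nabla W=(\nabla_xW)_{x\in\gamma}$.

Let $\mathcal E\Omega^0$ consist of the cylinder functions $g(\langle\varphi_1,\gamma\rangle,\dots,\langle\varphi_N,\gamma\rangle)$ with $g\in C_b^\infty(\mathbb R^N)$ and $\varphi_i\in C_0^\infty(X)$. For $n\ge1$, let $\mathcal E\Omega^n$ consist of the forms $W$ with the following properties:

- $W(\gamma)=W(\gamma_K)$ for some compact $K$;
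- for each $N$, the form $(x_1,\dots,x_N)\mapsto W(\{x_1,\dots,x_N\})$ extends smoothly to $X^N$;
- $W$ and each of its covariant derivatives is bounded by a polynomial in $|\gamma_K|$.

The test forms of [1] make up the subspace $\mathcal D\Omega^n\subset\mathcal E\Omega^n$ spanned by
$$
\gamma\mapsto\sum_{\{x_1,\dots,x_k\}\subset\gamma}F(\gamma\setminus\{x_1,\dots,x_k\})\,\omega(x_1,\dots,x_k),\qquad 1\le k\le n.
$$
Here $F\in\mathcal E\Omega^0$, and $\omega$ is a smooth, compactly supported, permutation-invariant $n$-form on $X^k$ of positive degree in each variable.

The space $\mathcal D\Omega^n$ is dense in $L^2_\mu\Omega^n$. Indeed, it is stable under multiplication by $\cos\langle\varphi,\gamma\rangle$ and $\sin\langle\varphi,\gamma\rangle$. It also contains the products $V=V_1\wedge\dots\wedge V_n$, where $V_i(\gamma)=(v_i(x))_{x\in\gamma}$ and the $v_i$ are smooth compactly supported vector fields. If $W\perp\mathcal D\Omega^n$, then the signed measure $\langle W,V\rangle\mu$ has zero Fourier transform, so $\langle W,V\rangle=0$ a.e. Countably many such $V$ are total in every fibre, so $W=0$.

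The Bochner energy on $\mathcal E\Omega^n$ is
$$
\mathcal E^{\rm B}(W,V)=\int\sum_{x\in\gamma}\langle\nabla_xW,\nabla_xV\rangle\,d\mu,\qquad \mathcal E^{\rm B}(W)=\mathcal E^{\rm B}(W,W).
$$

From now on $n\ge1$. For $x\in\gamma$, let $P_x$ be the orthogonal projection of $\wedge^nT_\gamma$ onto the orthogonal complement of $\wedge^nT_{\gamma-x}$. For a form $W$ define
$$
\widehat W(\gamma,x)=P_xW(\gamma+x),\qquad x\in X\setminus\gamma .
$$

**Lemma 2.1.** *For $W\in L^2_\mu\Omega^n$,*
$$
\|W\|_\mu^2\le\int\|\widehat W\|^2\,d\nu\le n\|W\|_\mu^2. \tag{2.1}
$$
*If $W\in\mathcal E\Omega^n$, then $\widehat W(\gamma,\cdot)$ extends smoothly to $X$, and*
$$
\int\|\nabla_x\widehat W\|^2\,d\nu\le\mathcal E^{\rm B}(W). \tag{2.2}
$$

*Proof.* Choose an orthonormal basis in each $T_xX$, $x\in\gamma$. The $n$-fold wedge products of these vectors give an orthonormal basis of $\wedge^nT_\gamma$. The projection $P_x$ fixes the products that have a factor in $T_xX$ and annihilates the others. Each product involves at least one and at most $n$ points. Hence
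$$
\|w\|^2\le\sum_{x\in\gamma}\|P_xw\|^2\le n\|w\|^2,\qquad w\in\wedge^nT_\gamma,
$$
and (1.1) gives (2.1).

If $W\in\mathcal E\Omega^n$, then $x\mapsto W(\gamma+x)$ extends to a smooth section of the bundle $\wedge^n(T_\gamma\oplus TX)$ over $X$. The constant subbundle $\wedge^nT_\gamma$ is parallel, so $P_x$ commutes with $\nabla_x$. Thus $\|\nabla_x\widehat W(\gamma,x)\|\le\|\nabla_xW(\gamma+x)\|$, and (1.1) gives (2.2). ∎

## 3 Laplace operators on forms

### 3.1 Bochner Laplacian

This subsection serves to define the operator. We use the assumptions of [1, Theorem 3.5].

**(B)** The density $\rho$ is positive $\mu\otimes m$-a.e., and $\rho(\gamma,\cdot)$ is weakly differentiable for $\mu$-a.e. $\gamma$. With
$$
B(\gamma,x)=\frac{\nabla_x\rho(\gamma-x,x)}{\rho(\gamma-x,x)},\qquad b_K(\gamma)=\sum_{x\in\gamma_K}|B(\gamma,x)|,
$$
for each compact $K$ there is $\varepsilon>0$ such that $b_K\in L^{2+\varepsilon}(\mu)$.

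Let $Z(\gamma,y)\in T_yX$, $y\in\gamma$, be a vector field, and put $Y_\gamma(y)=\rho(\gamma,y)Z(\gamma+y,y)$. Suppose that $Y_\gamma$ is compactly supported and weakly differentiable for a.e. $\gamma$, and that $\sum_{y\in\gamma}(\|\nabla_yZ\|+|B||Z|)$ is $\mu$-integrable. Then the product rule and (1.1) give
$$
\int\sum_{y\in\gamma}\big(\operatorname{div}_yZ+\langle B,Z\rangle\big)(\gamma,y)\,\mu(d\gamma)=\int\mu(d\gamma)\int_X\operatorname{div}Y_\gamma\,dm=0. \tag{3.1}
$$

Write $\Delta W=\sum_{x\in\gamma}\operatorname{tr}\nabla_x^2W$ and $\nabla_BW=\sum_{x\in\gamma}\nabla_{B(\gamma,x)}W$.

**Proposition 3.1.** *Under (B), the form $(\mathcal E^{\rm B},\mathcal D\Omega^n)$ is closable in $L^2_\mu\Omega^n$. The generator $H^{\rm B}_n$ of its closure, the Bochner Laplacian, acts on $\mathcal D\Omega^n$ as $-\Delta-\nabla_B$.*

*Proof.* Let $W,V\in\mathcal D\Omega^n$. By Hölder's inequality, $\Delta W+\nabla_BW\in L^2_\mu\Omega^n$. Define $Z$ by $\langle Z(\gamma,y),h\rangle=\langle\nabla_hW,V\rangle$ for $h\in T_yX$. Then $Z(\gamma+y,y)$ is smooth and compactly supported in $y$, and (3.1) gives $\mathcal E^{\rm B}(W,V)=(-\Delta W-\nabla_BW,V)$. So $\mathcal E^{\rm B}$ is well defined on $\mu$-classes and is the form of a nonnegative symmetric operator. Such a form is closable. ∎

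### 3.2 Vanishing of harmonic forms

The next theorem does not require (B).

**Theorem 3.2.** *Suppose that, for $\mu$-a.e. $\gamma$,*

(a) *$\sigma(\gamma,X)=\infty$;*

(b) *there is a connected open set $X_\gamma\subset X$, with $m(X\setminus X_\gamma)=0$, on which $\rho(\gamma,\cdot)$ is locally bounded away from zero.*

*Let $n\ge1$, and let $W_j\in\mathcal E\Omega^n$ satisfy $W_j\to W$ in $L^2_\mu\Omega^n$ and $\mathcal E^{\rm B}(W_j)\to0$. Then $W=0$.*

*Proof.* Passing to a subsequence, assume that $\|W_j-W\|_\mu\le2^{-j}$ and $\mathcal E^{\rm B}(W_j)\le4^{-j}$. Put $u=\|\widehat W\|^2$ and $u_j=\|\widehat W_j\|^2$. Each $u_j(\gamma,\cdot)$ is a smooth function on $X$, and
$$
|u_j-u|\le\|\widehat W_j-\widehat W\|\,\|\widehat W_j+\widehat W\|,\qquad |\nabla_xu_j|\le2\|\widehat W_j\|\,\|\nabla_x\widehat W_j\|.
$$
By Lemma 2.1 and the Cauchy–Schwarz inequality, both right-hand sides have $\nu$-integral $O(2^{-j})$. Therefore, for $\mu$-a.e. $\gamma$,
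$$
\int_X\Big(u+\sum_j\big(|u_j-u|+|\nabla_xu_j|\big)\Big)(\gamma,x)\,\sigma(\gamma,dx)<\infty. \tag{3.2}
$$

Fix $\gamma$ for which (3.2), (a) and (b) hold. By (3.2) and (b), we have $u_j(\gamma,\cdot)\to u(\gamma,\cdot)$ and $\nabla_xu_j(\gamma,\cdot)\to0$ in $L^1_{\rm loc}(X_\gamma,m)$. So $u(\gamma,\cdot)$ has zero distributional gradient on the connected set $X_\gamma$, and hence is constant $m$-a.e. on $X$. By (3.2) and (a), the constant is zero. Now (2.1) gives $\|W\|_\mu^2\le\int u\,d\nu=0$. ∎

**Corollary 3.3** ([1, Theorem 3.9]). *Assume (B), and let $\sigma(\gamma,X)=\infty$ for $\mu$-a.e. $\gamma$. Suppose that one of the following holds:*

(i) *for $\mu$-a.e. $\gamma$, the function $\rho(\gamma,\cdot)$ is continuous and positive on $X$;*

(ii) *$\dim X\ge2$ and, for $\mu$-a.e. $\gamma$, the function $\rho(\gamma,\cdot)$ is continuous and positive on $X\setminus\gamma$.*

*Then $\operatorname{Ker}H_n^{\rm B}=\{0\}$ for every $n\ge1$.*

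*Proof.* Take $X_\gamma=X$ in case (i) and $X_\gamma=X\setminus\gamma$ in case (ii). The latter set is connected because $\gamma$ is closed and discrete and $\dim X\ge2$. An element of the kernel has zero energy. By the definition of the closure, it is an $L^2$-limit of forms in $\mathcal D\Omega^n$ whose energies tend to zero. Apply Theorem 3.2. ∎

**Remark 3.4.** In [1] it is assumed that all the iterated measures
$$
\sigma(\gamma,dx_1)\,\sigma(\gamma+x_1,dx_2)\cdots\sigma(\gamma+x_1+\dots+x_{k-1},dx_k),\qquad k\ge1,
$$
are infinite. We need this only for $k=1$. Theorem 3.2 also replaces the continuity of $\rho$ by a local lower bound.

### 3.3 De Rham Laplacian and Weitzenböck formula

Assume (B). For $h\in T_\gamma$, let $a^*(h)=h\wedge\cdot$ and let $a(h)$ be its adjoint. With $e$ running through the union of orthonormal bases of the spaces $T_xX$, $x\in\gamma$, put
$$
\mathbf d=\sum_ea^*(e)\nabla_e,\qquad \delta_0=-\sum_ea(e)\nabla_e,\qquad \delta=\delta_0-a(B),
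$$
where $a(B)=\sum_{x\in\gamma}a(B(\gamma,x))$. On local forms these sums are finite.

Let $U\in\mathcal E\Omega^{n-1}$ and $V\in\mathcal E\Omega^n$. Applying (3.1) to the field
$$
\langle Z(\gamma,y),h\rangle=\langle U,a(h)V\rangle,\qquad h\in T_yX, \tag{3.3}
$$
we obtain
$$
(\mathbf dU,V)=(U,\delta V). \tag{3.4}
$$
Hence $\mathbf d$ on $\mathcal E\Omega^{n-1}$ has a closure $\bar{\mathbf d}_{n-1}$, and its adjoint $\mathbf d_{n-1}^*$ extends $\delta$. Consider the closed form
$$
\mathcal E^{\rm R}(W,V)=(\bar{\mathbf d}_nW,\bar{\mathbf d}_nV)+(\mathbf d^*_{n-1}W,\mathbf d^*_{n-1}V),\qquad W,V\in D(\bar{\mathbf d}_n)\cap D(\mathbf d_{n-1}^*).
$$
Its generator $H_n^{\rm R}$ is the Hodge–de Rham Laplacian of [1]. We denote by $\widetilde H_n^{\rm R}$ the generator of the closure of $(\mathcal E^{\rm R},\mathcal E\Omega^n)$. This Friedrichs realization is the definition used for the Poisson measure in [3].

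The hypotheses of [1, Theorems 3.14 and 3.17] are (B) and the following.

**(W1)** For a.e. $\gamma$, the function $\rho(\gamma,\cdot)$ is continuous on $X$, and is positive and twice differentiable on $X\setminus\gamma$. Its gradient extends continuously to $X$.

**(W2)** For $\mu\otimes m$-a.e. $(\gamma,x)$, the map $y\mapsto\nabla_x\rho(\gamma+y,x)$ is differentiable off $\gamma+x$, and the map $y\mapsto\rho(\gamma+x,y)B(\gamma+x+y,x)$ extends continuously to $X$.

**(W3)** For each compact $K$, the function $b_K'(\gamma)=\sum_{y\in\gamma}\sum_{x\in\gamma_K}\|\nabla_yB(\gamma,x)\|$ belongs to $L^{2+\varepsilon}(\mu)$ for some $\varepsilon>0$.

The derivatives in (W3) exist. To see this, apply (1.1) twice, in either order, to get $\rho(\gamma,x)\rho(\gamma+x,y)=\rho(\gamma,y)\rho(\gamma+y,x)$ a.e. The second map in (W2) therefore equals $\rho(\gamma,y)\nabla_x\rho(\gamma+y,x)/\rho(\gamma,x)$ for a.e. $y$, and by continuity for all $y\notin\gamma+x$. So it is differentiable there, and by (W1) so is $y\mapsto B(\gamma+x+y,x)$.

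Let $R_n(\gamma)$ be the Weitzenböck curvature operator of the product metric. It is the zero-order term in the classical identity
$$
\mathbf d\delta_0+\delta_0\mathbf d=-\Delta+R_n \tag{3.5}
$$
on the manifolds $X^N$ [7, Chapter 12], and is a sum of one-particle terms. Put $B'=\sum_ea^*(e)\,a(\nabla_eB)$. This is the operator denoted by $B_\mu'(\gamma)^{\wedge n}$ in [1].

**Theorem 3.5.** *Assume (B) and (W1)–(W3), and let $W\in\mathcal D\Omega^n$. Then*
$$
LW:=H_n^{\rm B}W+R_nW-B'W
$$
*is square integrable and equals $(\mathbf d\delta+\delta\mathbf d)W$ a.e. Moreover,*
$$
\mathcal E^{\rm R}(W,V)=(LW,V),\qquad V\in\mathcal E\Omega^n. \tag{3.6}
$$
*Consequently $W\in D(\widetilde H^{\rm R}_n)$ and $\widetilde H_n^{\rm R}W=LW$. If $W\in D(H_n^{\rm R})$, then also $H_n^{\rm R}W=LW$.*

*Proof.* Choose a compact $K$ on which both $W$ and $V$ depend. The curvature is bounded on $K$, and $\|B'W\|\le(\dim X)\,b_K'\|W\|$. Hence $LW$ is square integrable.

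As in [2], we view $W$ near a given configuration as a form on some $X^N$, so that (3.5) applies. The relation $a^*(e)a(h)+a(h)a^*(e)=\langle e,h\rangle$ gives Cartan's formula
$$
\mathbf d\,a(B)W+a(B)\,\mathbf dW=\nabla_BW+B'W.
$$
Subtracting it from (3.5), we get $(\mathbf d\delta+\delta\mathbf d)W=LW$.

By (3.4), $(\delta\mathbf dW,V)=(\mathbf dW,\mathbf dV)$. For (3.6) it remains to prove (3.4) with $U=\delta W$, that is, to justify (3.1) for the corresponding field (3.3). This field vanishes for $y\notin K$, and for some polynomial $p$,
$$
\sum_{y\in\gamma}\big(\|\nabla_yZ\|+|B||Z|\big)\le p(|\gamma_K|)\big((1+b_K)^2+b_K'\big).
$$
The right-hand side is integrable by Hölder's inequality. By (1.1), the pointwise derivative of $Y_\gamma$ is then $m$-integrable for a.e. $\gamma$.

The field $Y_\gamma$ is a finite sum of smooth tensors supported in $K$, contracted with
$$
\rho(\gamma,y),\qquad\nabla_y\rho(\gamma,y),\qquad\rho(\gamma,y)B(\gamma+y,x)\quad(x\in\gamma_K).
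$$
By (1.1), for a.e. $\gamma$ condition (W2) holds at all pairs $(\gamma-x,x)$, $x\in\gamma$. Thus $Y_\gamma$ is continuous on $X$ and differentiable off the finite set $\gamma_K$.

An everywhere differentiable function on an interval with integrable derivative is the integral of that derivative [13, Theorem 7.21]. By continuity, finitely many exceptional points may be allowed. So, in each chart, $Y_\gamma$ is absolutely continuous on almost every coordinate line, and hence weakly differentiable. This justifies (3.1) and proves (3.6).

The last two assertions follow from (3.6), since $\mathcal E\Omega^n$ is a form core for $\widetilde H_n^{\rm R}$ and is dense in $L^2_\mu\Omega^n$. ∎

## 4 Examples

### 4.1 Poisson and mixed Poisson measures

If $m(X)=\infty$, Corollary 3.3 applies to every mixture of Poisson measures with intensities $zm$, $z>0$, whose mixing law has all moments. In this case $\rho(\gamma,\cdot)$ is a positive constant.

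Condition (a) of Theorem 3.2 cannot be omitted. Take the Poisson measure on $\Gamma_{\mathbb R}$ with Gaussian intensity, and $\chi\in C_0^\infty(\mathbb R)$ with $\chi(0)=1$. The 1-forms $(\chi(x/j))_{x\in\gamma}$ have energy $O(j^{-2})$ and converge in $L^2$ to the nonzero form $(1)_{x\in\gamma}$.

### 4.2 A test form outside the domain of the Hodge–de Rham Laplacian

Theorem 3.14 of [1] asserts that (B) and (W1)–(W3) imply $\mathcal D\Omega^n\subset D(H_n^{\rm R})$. The argument given there tests only against $\mathcal D\Omega^n$. It shows that $\delta W$ has a weak exterior derivative, whereas one needs $\delta W\in D(\bar{\mathbf d}_{n-1})$. The difference between weak and strong Sobolev spaces is the subject of the Markov uniqueness problem, and the following construction is inspired by Eberle's infinite-dimensional counterexamples to Markov uniqueness [8].

**Proposition 4.1.** *There is a measure $\mu$ on $\Gamma_{\mathbb R}$, satisfying (B) and (W1)–(W3), for which $\mathcal D\Omega^1\not\subset D(H_1^{\rm R})$.*

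*Proof.* *The measure.* Fix a nonzero $h\in C_0^\infty(0,1)$ with $|h|\le\frac12$ and $\int h=0$, and let $c=\int h^2$. For positive integers $M_k$, to be chosen below, set
$$
h_k(x)=\sum_{j=0}^{M_k-1}h\big(M_k(x-k)-j\big),\qquad k\ge0.
$$
Then $|h_k|\le\frac12$ and $\int h_k^2=c$. Also $h_k=v_k'$, where $v_k\in C_0^\infty(k,k+1)$ and $|v_k|\le1/M_k$.

Let $\pi_k$ be the Poisson measure with intensity $\rho_k=1+\sum_{j\ge k}h_j$, and let $\pi_\infty$ be the one with intensity $1$. By the strong law of large numbers, the event
$$
A=\Big\{\gamma:\ \lim_{J\to\infty}J^{-1}\sum_{j<J}\langle h_j,\gamma\rangle=c\Big\}
$$
has $\pi_k(A)=1$ for $k<\infty$, and $\pi_\infty(A)=0$. It is unchanged by adding or removing a point. Hence $\mu=\frac12(\pi_0+\pi_\infty)$ satisfies (1.1) with $\rho(\gamma,\cdot)=\rho_0$ on $A$ and $\rho(\gamma,\cdot)=1$ off $A$. We have $B(\gamma,x)=1_A(\gamma)\rho_0'(x)/\rho_0(x)$, so (B) and (W1)–(W3) hold.

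*An estimate.* For $0\le t\le1$, let $p_t$ be the Poisson measure with intensity $r_t=\rho_{k+1}+th_k$. Then
$$
\frac{dp_t}{d\pi_0}(\gamma)=\prod_{x\in\gamma}\frac{r_t(x)}{\rho_0(x)}\le3^N,\qquad N=|\gamma\cap(0,k+1)|,
$$
and under $\pi_0$ the variable $N$ is Poisson with mean $k+1$. Let $F\in\mathcal E\Omega^0$. Differentiating the density, and using Mecke's identity and integration by parts in $x$, we find
$$
\frac d{dt}\int F\,dp_t=\int p_t(d\gamma)\int h_k(x)F(\gamma+x)\,dx=-\int\sum_{x\in\gamma}\frac{v_k(x)}{r_t(x)}\,\nabla_xF\,dp_t.
$$
The absolute value is at most
$$
\frac2{M_k}\int3^NN^{1/2}\|\mathbf dF\|\,d\pi_0\le\frac{C_k}{M_k}\|\mathbf dF\|_\mu,
$$
where $C_k$ depends only on $k$. Choose $M_k\ge2^kC_k$. Integration in $t$ gives $|\int F\,d\pi_k-\int F\,d\pi_{k+1}|\le2^{-k}\|\mathbf dF\|_\mu$. Since $F$ is local, $\int F\,d\pi_j=\int F\,d\pi_\infty$ for large $j$. Therefore
$$
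\Big|\int F\,d\pi_k-\int F\,d\pi_\infty\Big|\le2^{1-k}\|\bar{\mathbf d}_0F\|_\mu. \tag{4.1}
$$
Both $\pi_k$ and $\pi_\infty$ have densities in $L^2(\mu)$, so (4.1) extends to all $F\in D(\bar{\mathbf d}_0)$.

*The form.* Take $W(\gamma)=(h_0'(x))_{x\in\gamma}\in\mathcal D\Omega^1$. Then
$$
\delta W=-\langle h_0'',\gamma\rangle-1_A(\gamma)\,\big\langle (h_0')^2/\rho_0,\gamma\big\rangle .
$$
Its $\pi_\infty$-mean is $0$. For every finite $k\ge1$, its $\pi_k$-mean is the same nonzero number $-\int(h_0')^2/\rho_0\,dx$. By (4.1), $\delta W\notin D(\bar{\mathbf d}_0)$.

Suppose that $W\in D(H_1^{\rm R})$. For $V\in D(\mathbf d_0^*)$, let $V'$ be the projection of $V$ onto $\overline{\operatorname{Im}\mathbf d_0}$. Then $\bar{\mathbf d}_1V'=0$ and $\mathbf d_0^*V'=\mathbf d_0^*V$, so
$$
|(\delta W,\mathbf d_0^*V)|=|\mathcal E^{\rm R}(W,V')|\le\|H_1^{\rm R}W\|_\mu\|V\|_\mu .
$$
This gives $\delta W\in D(\mathbf d_0^{**})=D(\bar{\mathbf d}_0)$, a contradiction. ∎

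Thus the proviso in the last sentence of Theorem 3.5 cannot be dropped under the stated hypotheses. We do not decide whether it can be dropped for the pair-potential Gibbs measures considered in [1]. The vanishing theorem is not affected.
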